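\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 9in}]{geometry}

\DeclareMathOperator{\cond}{cond}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A short proof of the logarithmic improvement in the Bombieri--Vinogradov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Sedunova's form of the Bombieri--Vinogradov theorem, with
$(\log x)^{3/2}(\log\log x)^{5/2}$ in place of her factor $(\log x)^2$. We truncate
Vaughan's identity at a power of $\log x$ and smooth the sum over primes before
expanding it in characters. The proof rests on the large sieve inequality and the
Siegel--Walfisz theorem. It needs no small sieve, no mean square estimate exploiting
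the signs of the M\"obius function, and no P\'olya--Vinogradov inequality.
\end{abstract}

\section{Introduction}

Let $\Lambda$ be the von Mangoldt function. Given a residue class $a$ and a Dirichlet
character $\chi$ modulo $q$, put
\[
\psi(y;q,a)=\sum_{\substack{n\le y\\ n\equiv a\ (\mathrm{mod}\ q)}}\Lambda(n),
\qquad
\psi(y,\chi)=\sum_{n\le y}\Lambda(n)\chi(n).
\]
On average over $q$, the first sum is close to $y/\varphi(q)$ in essentially the range
that the generalized Riemann hypothesis would give.

\begin{theorem*}[Bombieri--Vinogradov]
For every $A>0$ there is a $B$ such that, for $Q\le x^{1/2}(\log x)^{-B}$,
\[
E(x,Q):=\sum_{q\le Q}\ \max_{2\le y\le x}\ \max_{(a,q)=1}
\left|\psi(y;q,a)-\frac{y}{\varphi(q)}\right|\ll_A\frac{x}{(\log x)^A}.
\]
\end{theorem*}

Sedunova \cite[Theorem 1]{Sed} showed that $B=A+2$ is admissible. Our purpose is to
prove her theorem by a simpler argument, which also gives a little more.

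\begin{theorem}[Bombieri--Vinogradov, ineffective]\label{main}
If $A>0$, $x\ge4$ and $Q\le x^{1/2}(\log x)^{-A}$, then
\[
E(x,Q)\ll_A\frac{x(\log\log x)^{5/2}}{(\log x)^{A-3/2}}\ll\frac{x}{(\log x)^{A-2}}.
\]
\end{theorem}

Vaughan's method \cite{Vau} leads to a term $x^{1/2}Q(\log x)^4$, in which the
logarithms have four sources. A dyadic decomposition costs $\log x$, the mean square
of $\Lambda$ costs $(\log x)^{1/2}$, the mean square of a truncated divisor sum of
$\mu$ costs $(\log x)^{3/2}$, and separating the variables in $mk\le y$ costs
$\log x$. Dress, Iwaniec and Tenenbaum \cite{DIT} removed the third loss. Sedunova
turned it into a gain of $(\log x)^{1/2}$ by inserting the Barban--Vehov weights into
Vaughan's identity and applying Graham's estimate \cite{Gra78}.

The shortest later treatment known to us is that of Granville \cite{Gra21}, who uses
the identity $\log=\Lambda*1$ on integers without small prime factors. For $y=x$ he
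states a bound with the factor $(\log x)(\log\log x)^{1/2}$, which is smaller than
ours. His argument needs the small sieve, both to distribute these integers in
progressions and to bound their density. It also quotes a refined theorem on bilinear
forms, and it does not treat the maximum over $y$.

We use none of these tools. Write $\cond\chi$ for the conductor of $\chi$. For
$z\ge1$ and $(a,q)=1$, we remove the characters of small conductor by setting
\begin{equation}\label{Delta}
\Delta(y;q,a)=\psi(y;q,a)-\frac1{\varphi(q)}
\sum_{\substack{\chi\,(q)\\ \cond\chi\le z}}\overline{\chi}(a)\psi(y,\chi).
\end{equation}
Theorem \ref{main} comes from the following estimate.

\begin{proposition}\label{prop}
If $3\le\log x\le z\le x^{1/8}$ and $1\le Q\le x$, then
\[
\sum_{q\le Q}\ \max_{2\le y\le x}\ \max_{(a,q)=1}|\Delta(y;q,a)|
\ll\left(x^{1/2}Q+\frac{x(\log x)^2}{z^{1/2}}\right)(\log x)^{3/2}(\log z)^{5/2},
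\]
with an absolute and effective implied constant.
\end{proposition}

The idea is that Theorem \ref{main} asks us to save only a power of $\log x$. We may
therefore truncate Vaughan's identity at a power $z$ of $\log x$, and blur the endpoint
$y$ by a relative amount $z^{-3}$. Trivial estimates then reduce the third and fourth
losses above to $(\log z)^{3/2}$ and $\log z$. The blurring has to be done inside the
progression, where its cost is divided by $q$. The trivial bound for its cost in each
$\psi(y,\chi)$ separately would be far too large.

The individual devices are known, and our contribution is this way of combining them.
The function $u$ below is taken from Drappeau \cite{Dra}. Lemma \ref{bilinear} is the
usual large sieve argument, as in \cite[Theorem 0]{BFI}. Smoothing already appears in
Gallagher's proof \cite{Gal}. For small truncation parameters, and for type I sums
estimated directly in progressions, compare \cite[Section 9.8]{FI},
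\cite[Chapter 26]{Kou} and \cite{Gra21}.

The characters removed in \eqref{Delta} are handled by the Siegel--Walfisz theorem
\cite[Chapter 22]{Dav}: for every $C>0$ and every character $\chi$ of modulus at most
$(\log x)^C$,
\begin{equation}\label{SW}
\max_{2\le y\le x}|\psi(y,\chi)-\delta(\chi)y|\ll_C\frac{x}{(\log x)^C}.
\end{equation}
Here $\delta$ is the indicator function of the principal characters. (The usual
statement covers $x^{1/2}<y\le x$, and for smaller $y$ the bound is trivial.)

\subsection{Effectivity}

The only ineffective step is \eqref{SW}, and it is not needed for moduli free of small
primes. Let $l(q)$ be the least prime factor of $q$, and let $\psi(y)=\psi(y;1,1)$.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{main} we have, with an effective constant,
\[
\sum_{\substack{1<q\le Q\\ l(q)>(\log x)^{2A+4}}}\max_{2\le y\le x}\ \max_{(a,q)=1}
\left|\psi(y;q,a)-\frac{\psi(y)}{\varphi(q)}\right|
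\ll_A\frac{x(\log\log x)^{5/2}}{(\log x)^{A-3/2}}.
\]
\end{corollary}

Earlier results of this kind are in \cite{AH} and \cite{Sed}. They pass through a mean
value theorem for $\psi(y,\chi)$, and they save a power of $x$ when
$Q\le x^{1/2-\varepsilon}$ and $l(q)>x^{\varepsilon}$. Theorem \ref{main} requires
neither that mean value theorem nor such savings, and we do not reprove them.

\section{Proof of Theorem \ref{main}}

Throughout, $L=\log x$. We use freely the elementary bounds
\[
\psi(t)\ll t,\qquad \sum_{n\le t}\frac1{\varphi(n)}\ll\log 2t,\qquad
\sum_{n\ge1}\frac1{n\varphi(n)}<\infty.
\]

\subsection*{Auxiliary lemmas}

By orthogonality, $\Delta(y;q,a)=\sum_{n\le y}\Lambda(n)u(n)$, where
\begin{equation}\label{u}
u(n)=\frac1{\varphi(q)}\sum_{\substack{\chi\,(q)\\ \cond\chi>z}}\overline{\chi}(a)\chi(n)
=\one_{n\equiv a\ (\mathrm{mod}\ q)}
-\frac1{\varphi(q)}\sum_{\substack{\chi\,(q)\\ \cond\chi\le z}}\overline{\chi}(a)\chi(n).
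\end{equation}
The function $u$ has period $q$, and $|u(n)|\le1$.

\begin{lemma}\label{periodic}
For every integer $d\ge1$ and every $t\ge0$,
\[
\sum_{n=1}^{q}|u(n)|\le2z^2\qquad\text{and}\qquad
\Big|\sum_{h\le t}u(dh)\Big|\le2z^2.
\]
\end{lemma}

\begin{proof}
At most $z^2$ characters modulo $q$ have conductor at most $z$, and each satisfies
$\sum_{n\le q}|\chi(n)|=\varphi(q)$. The last expression in \eqref{u} now gives the
first bound. If $(d,q)>1$, then $u(dh)=0$ for all $h$. Otherwise $h\mapsto dh$ permutes
the classes modulo $q$. Complete periods then contribute zero, because $u$ is a
combination of non-principal characters, and the first bound covers the remaining terms.
\end{proof}

\begin{lemma}[Vaughan's identity]\label{identity}
Let $z\ge3$ and $b(k)=\sum_{d\mid k,\ d\le z}\mu(d)$. Then
\[
\Lambda(n)=\Lambda(n)\one_{n\le z}
+\sum_{\substack{dh=n\\ d\le z}}\mu(d)\log h
-\sum_{\substack{mdh=n\\ m,d\le z}}\Lambda(m)\mu(d)
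-\sum_{\substack{mk=n\\ m,k>z}}\Lambda(m)b(k).
\]
Moreover, $\sum_{k\le K}b(k)^2\ll K(\log z)^3$ for all $K\ge1$.
\end{lemma}

\begin{proof}
Since $\log=\Lambda*1$, the first sum on the right equals
$\sum_{mk=n}\Lambda(m)b(k)$. Subtracting the second sum removes the terms with
$m\le z$, and subtracting the third removes those with $m,k>z$. As $b(1)=1$ and
$b(k)=0$ for $1<k\le z$, what is left is $\Lambda(n)\one_{n>z}$. This proves the identity.
Next, writing $d_i=ge_i$ with $g=(d_1,d_2)$, we have
\[
\sum_{k\le K}b(k)^2\le\sum_{d_1,d_2\le z}\frac{K}{[d_1,d_2]}
\le\sum_{g,e_1,e_2\le z}\frac{K}{ge_1e_2}\ll K(\log z)^3.\qedhere
\]
\end{proof}

The large sieve inequality \cite[Chapter 27]{Dav} says that, for $N,R\ge1$ and complex
numbers $c_n$,
\begin{equation}\label{LS}
\sum_{r\le R}\frac r{\varphi(r)}\sideset{}{^*}\sum_{\chi\,(r)}
\Big|\sum_{n\le N}c_n\chi(n)\Big|^2\ll(N+R^2)\|c\|^2,
\end{equation}
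where the star restricts the sum to primitive characters and $\|c\|^2=\sum|c_n|^2$.

\begin{lemma}\label{bilinear}
Let $M,K,Q,z\ge1$, and let $F(\chi)=\sum_{m\le M}\alpha_m\chi(m)$ and
$G(\chi)=\sum_{k\le K}\beta_k\chi(k)$ have complex coefficients. Then
\[
\sum_{q\le Q}\frac1{\varphi(q)}\sum_{\substack{\chi\,(q)\\ \cond\chi>z}}|F(\chi)G(\chi)|
\ll\bigg(Q+\Big(\sqrt M+\sqrt K+\frac{\sqrt{MK}}z\Big)(\log2Q)^2\bigg)\|\alpha\|\|\beta\|.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be induced by the primitive character $\chi^*$ modulo $r$, and write $q=rg$.
Then $\chi(n)=\chi^*(n)\one_{(n,g)=1}$ and $\varphi(q)\ge\varphi(r)\varphi(g)$. Fix $g$
and absorb the coprimality condition into $\alpha$ and $\beta$, which does not increase
their norms. By Cauchy's inequality and \eqref{LS}, the conductors $R/2<r\le R$ contribute
\[
\ll\frac{(M+R^2)^{1/2}(K+R^2)^{1/2}}{R\,\varphi(g)}\|\alpha\|\|\beta\|
\le\Big(R+\sqrt M+\sqrt K+\frac{\sqrt{MK}}R\Big)\frac{\|\alpha\|\|\beta\|}{\varphi(g)}.
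\]
To cover $z<r\le Q/g$, take those $R=2^{-j}Q/g$, $j\ge0$, that exceed $z$. There are
$O(\log2Q)$ of them, and their sum is at most $2Q/g$. Summing over these $R$ and then
over $g\le Q$ gives the lemma.
\end{proof}

\subsection*{Proof of Proposition \ref{prop}}

Fix $q$ and $a$ for the moment, and write $\Delta(y)=\Delta(y;q,a)$.

\subsubsection*{Type I sums}

Multiply the identity of Lemma \ref{identity} by $u(n)$ and sum over $n\le y$, where
$0\le y\le x$. The first term contributes at most $zL$. By Lemma \ref{periodic}, the
next two contribute
\[
\sum_{d\le z}\mu(d)\int_1^x\sum_{t<h\le y/d}u(dh)\,\frac{dt}t\ll z^3L,
\qquad
\sum_{m,d\le z}\Lambda(m)\mu(d)\sum_{h\le y/(md)}u(mdh)\ll z^4L.
\]
Since $z^4\le x^{1/2}$, it follows that
\begin{equation}\label{sharp}
\Delta(y)=-\sum_{\substack{mk\le y\\ m,k>z}}\Lambda(m)b(k)u(mk)+O(x^{1/2}L)
\qquad(0\le y\le x).
\end{equation}

\subsubsection*{Smoothing}

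Let $2\le y\le x$ and $0\le t\le1$. The interval $(ty,y]$ is covered by at most
$(1-t)x/q+1$ periods of $u$, so Lemma \ref{periodic} gives
\[
|\Delta(y)-\Delta(ty)|\le2z^2L\Big(\frac{(1-t)x}q+1\Big).
\]
Put $T=z^3$. We insert \eqref{sharp} for $\Delta(ty)$ and average over $t$ with respect
to the probability measure $Tt^{T-1}dt$ on $[0,1]$. The mean of $1-t$ is $1/(T+1)$, and
the mean of $\one_{mk\le ty}$ is $w(mk/y)$, where $w(v)=\max(1-v^T,0)$. Hence
\begin{equation}\label{smooth}
\Delta(y)=-\sum_{m,k>z}\Lambda(m)b(k)u(mk)\,w\Big(\frac{mk}y\Big)
+O\Big(x^{1/2}L+\frac{xL}{qz}\Big).
\end{equation}
Summed over $q\le Q$, the error term is $O(x^{1/2}QL+xL^2/z)$, which is acceptable.

The Mellin transform of $w$ is $W(s)=\int_0^1(1-v^T)v^{s-1}dv=T/(s(s+T))$. On the line
$s=1/T+i\tau$ we have $|W(s)|\le\min(T,|\tau|^{-1},T\tau^{-2})$. Therefore, for $v>0$,
\begin{equation}\label{mellin}
w(v)=\frac1{2\pi}\int_{-\infty}^{\infty}v^{-s}W(s)\,d\tau,
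\qquad
\int_{-\infty}^{\infty}|W(s)|\,d\tau\le4+4\log T\ll\log z.
\end{equation}
On this line we also have $|y^s|\le x^{1/T}\le e$, because $T\ge L$.

\subsubsection*{Type II sums}

Only terms with $mk<x$ occur in \eqref{smooth}. Split the sum into $O(L)$ blocks
$M<m\le2M$, where $M=2^jz<x/z$ and $j\ge0$. In each block we may restrict to
$k\le K:=x/M$. Note that $M,K\le x/z$. Put
\[
F_s(\chi)=\sum_{M<m\le2M}\frac{\Lambda(m)\chi(m)}{m^s},\qquad
G_s(\chi)=\sum_{z<k\le K}\frac{b(k)\chi(k)}{k^s}.
\]
By \eqref{u} and \eqref{mellin}, the block is
\begin{equation}\label{block}
\ll\int_{-\infty}^{\infty}\frac1{\varphi(q)}
\sum_{\substack{\chi\,(q)\\ \cond\chi>z}}|F_s(\chi)G_s(\chi)|\,|W(s)|\,d\tau.
\end{equation}
This bound depends on neither $y$ nor $a$, so it disposes of both maxima. Since
$\operatorname{Re}s>0$, the coefficients of $F_s$ and $G_s$ have squared norms at most
\[
\sum_{m\le2M}\Lambda(m)^2\le L\psi(2M)\ll ML
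\qquad\text{and}\qquad
\sum_{k\le K}b(k)^2\ll K(\log z)^3.
\]
By Lemma \ref{bilinear} and \eqref{mellin}, the sum of \eqref{block} over $q\le Q$ is thus
\[
\ll\Big(Q+\frac{x^{1/2}L^2}{z^{1/2}}\Big)\cdot x^{1/2}L^{1/2}(\log z)^{3/2}\cdot\log z.
\]
Adding the $O(L)$ blocks proves Proposition \ref{prop}.\qed

\subsection*{Choice of the parameter}

In Theorem \ref{main} and Corollary \ref{cor} we may assume that $Q\ge1$ and that $x$
is large in terms of $A$. Take $z=L^{2A+4}$. Proposition \ref{prop} then gives
\begin{equation}\label{large}
\sum_{q\le Q}\ \max_{2\le y\le x}\ \max_{(a,q)=1}|\Delta(y;q,a)|
\ll_A xL^{3/2-A}(\log L)^{5/2}.
\end{equation}
By \eqref{Delta},
\[
\psi(y;q,a)-\frac y{\varphi(q)}=\Delta(y;q,a)+\frac1{\varphi(q)}
\sum_{\substack{\chi\,(q)\\ \cond\chi\le z}}\overline{\chi}(a)
\big(\psi(y,\chi)-\delta(\chi)y\big).
\]
Replacing $\chi$ by the primitive character that induces it changes $\psi(y,\chi)$ by
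at most $\sum_{p\mid q}L\ll L^2$. So \eqref{SW} with $C=5A+9$ shows that each of the at
most $z^2$ terms in the last sum is $O_A(xL^{-5A-9})$. Their total contribution to
$E(x,Q)$ is
\[
\ll_A z^2xL^{-5A-9}\sum_{q\le Q}\frac1{\varphi(q)}\ll xL^{-A}.
\]
Together with \eqref{large}, this proves Theorem \ref{main}.

If $l(q)>z$, then only the principal character occurs in \eqref{Delta}, and
\[
\psi(y;q,a)-\frac{\psi(y)}{\varphi(q)}=\Delta(y;q,a)+O\Big(\frac{L^2}{\varphi(q)}\Big).
\]
Hence Corollary \ref{cor} follows from \eqref{large} alone.\qed

\begin{thebibliography}{99}

\bibitem{AH} A.~Akbary and K.~Hambrook.
A variant of the Bombieri--Vinogradov theorem with explicit constants and applications.
\emph{Math. Comp.}, 84:1901--1932, 2015.

\bibitem{BFI} E.~Bombieri, J.~B. Friedlander and H.~Iwaniec.
Primes in arithmetic progressions to large moduli.
\emph{Acta Math.}, 156:203--251, 1986.

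\bibitem{Dav} H.~Davenport.
\emph{Multiplicative Number Theory}. Third edition, Springer, 2000.

\bibitem{Dra} S.~Drappeau.
Sums of Kloosterman sums in arithmetic progressions, and the error term in the
dispersion method. \emph{Proc. London Math. Soc.}, 114:684--732, 2017.

\bibitem{DIT} F.~Dress, H.~Iwaniec and G.~Tenenbaum.
Sur une somme li\'ee \`a la fonction de M\"obius.
\emph{J. Reine Angew. Math.}, 340:53--58, 1983.

\bibitem{FI} J.~B. Friedlander and H.~Iwaniec.
\emph{Opera de Cribro}. American Mathematical Society, 2010.

\bibitem{Gal} P.~X. Gallagher.
Bombieri's mean value theorem. \emph{Mathematika}, 15:1--6, 1968.

\bibitem{Gra78} S.~Graham.
An asymptotic estimate related to Selberg's sieve.
\emph{J. Number Theory}, 10:83--94, 1978.

\bibitem{Gra21} A.~Granville.
An alternative to Vaughan's identity.
\emph{Riv. Mat. Univ. Parma}, 12(1):119--124, 2021. Cited from arXiv:2001.07777.

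\bibitem{Kou} D.~Koukoulopoulos.
\emph{The Distribution of Prime Numbers}. American Mathematical Society, 2019.

\bibitem{Sed} A.~Sedunova.
A logarithmic improvement in the Bombieri--Vinogradov theorem.
\emph{J. Th\'eor. Nombres Bordeaux}, 31(3):635--651, 2019. Cited from arXiv:1705.06660.

\bibitem{Vau} R.~C. Vaughan.
An elementary method in prime number theory. \emph{Acta Arith.}, 37:111--115, 1980.

\end{thebibliography}

\end{document}
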